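# Vortex pump at the speed limit in spinor Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

A vortex pump raises the winding number of a spinor Bose–Einstein condensate by steering the atomic spins with a magnetic field gradient. Counter-diabatic control shortens the pumping cycle, but errors accumulate, and the best possible pumping rate has remained unknown. We determine this rate for fields that are linear in position, in the regime in which the atoms do not move during the imprinting. Imprinting $2Fn$ quanta on a ring of radius $\rho$ with unit fidelity requires a time-integrated gradient of at least $\pi n/(\gamma\rho)$, where $F$ is the spin and $\gamma$ the gyromagnetic ratio. We then construct a pump that attains this limit asymptotically on a whole annular cloud of any fixed width and thickness, with $\rho$ its inner radius. It uses one set of quadrupole coils and uniform fields, and its error may be as small as $\exp(-n^{1/3})$. In contrast, $n$ conventional cycles that share the error budget equally need a time-integrated gradient of order $n\ln n$ or more. Finally, we bound the effects of motion and interactions in the three-dimensional spin-1 Gross–Pitaevskii equation, and show that for sufficiently fast pulses the pump delivers $2n\hbar$ per particle with arbitrarily high fidelity. All results are analytical.

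## I. Introduction

Quantized circulation is a defining property of a Bose–Einstein condensate (BEC), and its controlled creation has been pursued since the early experiments on alkali gases [1]. Vortices of large winding number are especially hard to prepare. Stirring with a spiraling laser beam has produced up to 11 quanta [2], and a recent numerical study uses idealized phase masks to build a vortex of 25 quanta [3].

Topological phase imprinting [4,5] uses the spin instead. Reversing the bias field in the presence of a quadrupole field adds $2F$ quanta to a condensate of spin $F$, and a vortex pump [6] repeats this operation. Simulations of adiabatic pumps have reached a symmetric 20-quantum vortex [7] and about $30\hbar$ per atom [8]. Slow pumping, however, gives the vortex time to split.

Counter-diabatic (CD) control accelerates the imprinting [9]. Ollikainen, Masuda, Möttönen, and Nakahara [10] applied it to a pump with a single set of quadrupole coils. In their simulations, about 90% of the atoms follow the first cycle, and 20 cycles yield $23\hbar$ per particle out of the ideal $40\hbar$. Their CD field is exact on only one circle in the cloud. For lattice pumps, recent work bounds the instantaneous current [11] and finds time-optimal controls for a prescribed Bloch momentum [12]. These results do not give the cost of imprinting a vortex on an extended cloud.

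Here we find that cost, including its leading constant, and construct a pump that attains it. The lower bound rests on the principal angles between two subspaces. The geometry of these angles is known [13], as is a speed limit for the largest one [14]. We relate their sum to the winding number and to the field gradient. The construction uses one-dimensional pulse design by the Shinnar–Le Roux method [15], also known as quantum signal processing [16,17]. That method has recently been applied to oscillator phase gates and to two-dimensional topological states [18], and gradient pulses are an established way to synthesize spin–orbit coupling [19]. Our new step is to create an arbitrary winding number with only three one-dimensional gates, and then to make the phase uniform by averaging over directions.

Section II defines the problem and derives the speed limit. Section III constructs the optimal pump and treats the full mean-field dynamics. Section IV gives our conclusions and the limitations of the results.

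## II. Topological vortex imprinting with a limited field gradient

### A. Mean-field theory and gradient impulse

As in Ref. [10], a spin-1 condensate obeys the Gross–Pitaevskii (GP) equation

$$
i\hbar\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V+\mathcal N[\Psi]+\hbar\gamma\,\mathbf B\cdot\mathbf F\Big]\Psi ,\qquad
\mathcal N[\Psi]=c_0\Psi^\dagger\Psi+c_2(\Psi^\dagger\mathbf F\Psi)\cdot\mathbf F. \tag{1}
$$

Here $\gamma=|g_F|\mu_B/\hbar$, and the sign of $g_F$ is absorbed in $\mathbf B$. We normalize $\|\Psi\|=1$ and include the atom number in $c_0$ and $c_2$. In cylindrical coordinates $(\rho,\varphi,z)$, the potential $V(\rho,z)$ consists of a harmonic trap and an optional repulsive optical plug.

A *protocol* is a field $\mathbf B=\mathbf B_0(t)+G(t)\mathbf r$ that is piecewise continuous on $0\le t\le T$. The uniform part is unrestricted. We measure the gradient by its *impulse*

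$$
\Theta=\int_0^T g(t)\,dt,\qquad g(t)=\max_{\mathbf e\perp\hat{\mathbf z},\ |\mathbf e|=1}|G(t)\mathbf e| . \tag{2}
$$

Our lower bounds allow any $G(t)$. Our pump uses only the field

$$
\mathbf B=\mathbf B_0(t)+b_q(t)\,(x\hat{\mathbf x}+y\hat{\mathbf y}-2z\hat{\mathbf z}), \tag{3}
$$

for which $g=|b_q|$. If the coils supply at most $b_{\max}$, then $T\ge\Theta/b_{\max}$. Uniform spin rotations cost no impulse.

We first treat the atomic position as a parameter, as is done in deriving the CD field [9,10]. Section III D shows that this is the short-time limit of Eq. (1). The spin dynamics follow from

$$
i\partial_tu=Hu,\qquad H=\frac\gamma2\mathbf B\cdot\boldsymbol\sigma,\qquad
u=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\qquad u(\mathbf r,0)=1 .
$$

The spin-$F$ propagator $U$ is $u^{\otimes2F}$ restricted to symmetric states. Thus $\langle F|U|F\rangle=\alpha^{2F}$, and an error $\varepsilon$ in $u$ causes an error of at most $2F\varepsilon$ in $U$. The ideal operation $u=e^{in\varphi\sigma_z}$ multiplies a fully polarized condensate by $e^{2iFn\varphi}$.

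Let the cloud occupy $D=\{\rho_1\le\rho\le\rho_2,\ |z|\le z_0\}$, with $R=\rho_2/\rho_1>1$. For $n\ge1$ and $0<\varepsilon\le1/2$, let $\Theta_*(n,\varepsilon)$ be the infimum of the impulse over all protocols with

$$
\sup_{\mathbf r\in D}\big\|u(\mathbf r,T)-e^{in\varphi\sigma_z}\big\|\le\varepsilon . \tag{4}
$$

This condition controls the phase as well as the populations, so it also excludes a residual radial kick.

**Main result.** *Define $\lambda=2\ln(n/\varepsilon)$ and $\delta=(\lambda^{5/2}/n)^{2/7}$. There are positive constants $C$ and $\delta_0$, depending only on $R$, such that whenever $\delta\le\delta_0$,*

$$
1-\varepsilon\ \le\ \frac{\gamma\rho_1\Theta_*(n,\varepsilon)}{\pi n}\ \le\ 1+C\delta . \tag{5}
$$

*The upper bound is achieved with fields of the form (3).*

For example, $\varepsilon=\exp(-n^{1/3})$ gives $\Theta_*=[1+o(1)]\,\pi n/(\gamma\rho_1)$.

### B. Speed limit for vortex creation

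Consider a circle of fixed $\rho$ and $z$. Suppose that at time $T$ the amplitude $\alpha$ satisfies $|\alpha|\ge\alpha_0>0$ on the circle and has winding number $n$. Its phase profile is otherwise arbitrary. We prove that

$$
\gamma\rho\,\Theta\ \ge\ 2|n|\arcsin\alpha_0 . \tag{6}
$$

Let $u$ and $H$ act by multiplication on square-integrable two-component functions of $\varphi$. Let $\Pi_+$ project onto the modes $e^{ik\varphi}$ with $k\ge0$, and let $\Pi_-=1-\Pi_+$. On the range of $\Pi_+$, define

$$
X=\Pi_-H\Pi_+,\qquad Y=\Pi_-u\Pi_+,\qquad J=\Pi_+u\Pi_+,\qquad A=Y^\dagger Y=1-J^\dagger J .
$$

We write the eigenvalues of $A$ as $\sin^2\theta_j$, with $0\le\theta_j\le\pi/2$. The $\theta_j$ are the principal angles between the range of $\Pi_+$ and its image under $u$.

*The winding number forces $|n|$ large angles.* We use the standard Wiener–Hopf factorization. For $n<0$, write $\alpha=e^{in\varphi}e^{\ell_+}e^{\ell_-}$, where the smooth functions $\ell_+$ and $\ell_-$ contain only non-negative and only negative modes, respectively. Let $p$ be any polynomial in $e^{i\varphi}$ of degree less than $|n|$. The spinor $v=(e^{-\ell_+}p,0)^T$ lies in the range of $\Pi_+$. The upper component of $uv$ is $e^{in\varphi}p\,e^{\ell_-}$, which contains only negative modes. Hence $\|Yv\|\ge\alpha_0\|v\|$ on a subspace of dimension $|n|$. For $n>0$, the same argument applies to the lower component, with $\bar\alpha$ in place of $\alpha$. By the min–max principle, at least $|n|$ angles satisfy $\theta_j(T)\ge\arcsin\alpha_0$.

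*A linear field couples the two subspaces through one pair of modes.* The operator $X$ connects only $k=0$ to $k=-1$. It does so through the matrix

$$
\frac{\gamma\rho}{4}\,(\mathbf g_1+i\mathbf g_2)\cdot\boldsymbol\sigma,\qquad \mathbf g_1=G\hat{\mathbf x},\quad \mathbf g_2=G\hat{\mathbf y}.
$$

The trace norm of a $2\times2$ matrix $S$ obeys $\|S\|_1^2=\operatorname{tr}S^\dagger S+2|\det S|$. For $S=(\mathbf g_1+i\mathbf g_2)\cdot\boldsymbol\sigma$, this gives

$$
\|S\|_1^2=2(|\mathbf g_1|^2+|\mathbf g_2|^2)+2\sqrt{(|\mathbf g_1|^2-|\mathbf g_2|^2)^2+4(\mathbf g_1\cdot\mathbf g_2)^2}=4g^2 .
$$

The last step uses the fact that $g^2$ is the largest eigenvalue of the Gram matrix of $\mathbf g_1$ and $\mathbf g_2$. Thus $\|X\|_1=\gamma\rho g/2$, whatever the uniform field.

*The sum of the angles grows no faster than $\|X\|_1$.* Since $[H,\Pi_-]=X^\dagger-X$, we have

$$
\dot A=i\,(J^\dagger X^\dagger Y-Y^\dagger XJ).
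$$

This operator has finite rank and $A(0)=0$, so $A$ is of trace class. For $\nu>0$, let

$$
\Phi_\nu(x)=\int_0^x\frac{ds}{2\sqrt{s(1-s)+\nu}} .
$$

The identity $\frac{d}{dt}\operatorname{tr}\Phi_\nu(A)=\operatorname{tr}[\Phi_\nu'(A)\dot A]$ holds for polynomials by cyclicity of the trace, and it extends to $\Phi_\nu$ by uniform approximation of $\Phi_\nu'$. The polar decompositions of $J$ and $Y$ then give

$$
\Big|\frac{d}{dt}\operatorname{tr}\Phi_\nu(A)\Big|
\le2\|X\|_1\,\|J\Phi_\nu'(A)Y^\dagger\|
\le2\|X\|_1\,\big\|(1-A)^{1/2}\Phi_\nu'(A)A^{1/2}\big\|
\le\|X\|_1 .
$$

As $\nu\downarrow0$, the function $\Phi_\nu(x)$ increases to $\arcsin\sqrt x$. Integrating over time, we obtain

$$
\sum_j\theta_j(T)\le\tfrac12\gamma\rho\,\Theta . \tag{7}
$$

Together with the $|n|$ large angles, this proves Eq. (6).

Under condition (4), $\alpha$ winds $n$ times on the circle $\rho=\rho_1$. Moreover, $\|u-e^{in\varphi\sigma_z}\|^2=2-2\operatorname{Re}(\alpha e^{-in\varphi})$, so $\alpha_0\ge1-\varepsilon^2/2$. Equation (6) yields

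$$
\gamma\rho_1\Theta\ge n\,[\pi-4\arcsin(\varepsilon/2)]\ge\pi n(1-\varepsilon),
$$

which is the lower bound in Eq. (5).

### C. Consequences for cyclic pumps

*Thin rings.* On a single circle in the plane $z=0$, Eq. (6) with $\alpha_0=1$ is attained for every $n$. A quadrupole pulse with $\gamma\rho\int b_q\,dt=\pi$ gives $u=-i(\sigma_x\cos\varphi+\sigma_y\sin\varphi)$. Following it by the uniform rotation $i\sigma_x$ gives $e^{i\varphi\sigma_z}$, and this pair can be repeated $n$ times. It is the analogue of a Floquet pump made of alternating complete swaps [20].

For comparison, the 20 cycles of Ref. [10] use an impulse of at least $20\times3.675\ \mathrm{G/cm}\times1.22\ \mathrm{ms}$, so $\gamma\Theta\gtrsim39.4\ \mu\mathrm m^{-1}$. At the design radius of their CD field, $13.4\ \mu$m, this impulse suffices for $n=168$ for stationary atoms, compared with $n=20$.

*Angular momentum.* Equation (7) also limits protocols of low fidelity. In terms of the Fourier coefficients of $\alpha$ and $\beta$,

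$$
\sum_j\sin^2\theta_j=\operatorname{tr}Y^\dagger Y=\sum_k|k|\,(|\alpha_k|^2+|\beta_k|^2).
$$

An initially uniform ring in the state $|F\rangle$ acquires $\langle L_z\rangle=2F\hbar\sum_kk(|\alpha_k|^2+|\beta_k|^2)$. Since $\sin^2\theta\le0.725\,\theta$, every protocol obeys

$$
|\langle L_z\rangle|\le0.725\,F\hbar\gamma\rho\,\Theta .
$$

The elementary bound from the maximal torque has the coefficient $1$. A perfect vortex at the speed limit has $2/\pi\approx0.637$.

*Extended clouds.* Suppose that one cycle, of impulse $\Theta_1$, gives $\alpha$ a nonzero winding number and has $|\beta|\le\varepsilon_1<1$ on $D$. Then $\alpha$ vanishes somewhere in the disk $\rho<\rho_1$, $z=0$. Write this point as $s_*\mathbf e$, with $-\rho_1<s_*\le0$. There $|\beta|=1$.

The function $s\mapsto\beta(s\mathbf e)$ is entire. It is bounded by $\exp(\gamma\Theta_1|\operatorname{Im}s|/2)$, because the anti-Hermitian part of $H$ has norm at most $\gamma g|\operatorname{Im}s|/2$. Apply the two-constants theorem [21] in the disk $|s|<2\rho_2$ slit along $[\rho_1,\rho_2]$. It gives

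$$
0=\ln|\beta(s_*\mathbf e)|\le\varpi\ln\varepsilon_1+\gamma\rho_2\Theta_1 .
$$

Here $\varpi>0$ is the smallest harmonic measure of the slit seen from $[-\rho_1,0]$, and it depends only on $R$.

A pump of $n$ such cycles with $\varepsilon_1=\varepsilon/n$ therefore needs

$$
\Theta\ge\frac{\varpi}{\gamma\rho_2}\,n\ln\frac n\varepsilon . \tag{8}
$$

Even the more lenient budget $\varepsilon_1=\varepsilon/\sqrt n$ costs at least half as much. This applies to adiabatic, CD, and numerically optimized cycles alike. To reach Eq. (5), we build cycles that each carry many quanta.

## III. Vortex pumping at the speed limit

In Secs. III A–C, lengths are in units of $\rho_1$, and the *cost* of a protocol is $\gamma\rho_1\Theta$. Constants implied by $O(\cdot)$ depend only on $R$. We take $\delta_0\le1/4$ small enough for the estimates below. Note that $\lambda>1$ and

$$
n=\lambda^{5/2}\delta^{-7/2},\qquad e^{-\lambda}=\varepsilon^2/n^2 . \tag{9}
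$$

### A. One-dimensional gates from quadrupole pulses

Fix $\kappa=\pi/(8R)$ and a unit vector $\mathbf e$ in the $xy$ plane. Apply the field (3) with a constant $b_q>0$ and a strong bias $B\mathbf e$. Choose the duration $\tau$ so that $\gamma b_q\tau=2\kappa$, and choose $B$ so that $\gamma B\tau$ is a multiple of $4\pi$.

Let $r_m=(R^2+4z_0^2)^{1/2}$. On $D$, the field has magnitude $B+b_q\,\mathbf e\cdot\mathbf r+O(b_q^2r_m^2/B)$ and direction $\mathbf e+O(b_qr_m/B)$. The propagator is therefore $\exp[-i\kappa(\mathbf e\cdot\mathbf r)\,\mathbf e\cdot\boldsymbol\sigma]$, up to an error

$$
O\big[(1+\kappa r_m)\,b_qr_m/B\big]. \tag{10}
$$

Uniform rotations before and after the pulse turn this into the elementary pulse

$$
\zeta^{\sigma_z},\qquad \zeta=e^{i\kappa\,\mathbf e\cdot\mathbf r},
$$

at cost $2\kappa$. It does not depend on $z$, and its direction $\mathbf e$ is selected by the bias alone. We treat it as exact until the end of Sec. III C.

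We need the following known fact [15–17]. *Let $P(\zeta)=\sum_mP_m\zeta^m$, with $m=-d,-d+2,\dots,d$, satisfy $|P|\le1$ on $|\zeta|=1$. Then $P$ is the upper left entry of a product $V_d\zeta^{\sigma_z}V_{d-1}\cdots\zeta^{\sigma_z}V_0$ with constant $V_j\in SU(2)$.*

We recall the proof, which also generates the pulses. The Fejér–Riesz theorem provides a $Q$ of the same form with $|P|^2+|Q|^2=1$. The coefficient of $\zeta^{2d}$ in this identity shows that the vectors $(P_d,Q_d)$ and $(P_{-d},Q_{-d})$ are orthogonal. Choose $V_d$ so that $V_d^\dagger$ maps them to multiples of $(1,0)$ and $(0,1)$. Then $\zeta^{-\sigma_z}V_d^\dagger(P,Q)^T$ has degree $d-1$, and we iterate.

We now choose the phase profiles. For $\delta\le a<1$, define a continuous staircase $\chi_a$ by

$$
\chi_a(x)=\frac\pi2-\frac{\pi}{2a}\max\{-a,\min(x,a)\}\quad(|x|\le2R),\qquad \chi_a(x+4R)=\chi_a(x)-\pi .
$$

It falls from $\pi$ to $0$ as $x$ goes from $-a$ to $a$. Let $h_a$ be its convolution with a normalized Gaussian of standard deviation $w=\delta/\sqrt{2\lambda}$. The function $h_a$ is entire.

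The modulus of the Gaussian at $x+iy$ is $e^{y^2/2w^2}$ times its value at $x$. Hence

$$
|h_a'(x+iy)|\le\frac{\pi}{2a}\,e^{y^2/2w^2}. \tag{11}
$$

Real points with $a+\delta\le|x|\le2R$ lie at least $\delta$ away from every ramp. A Gaussian variable $\xi$ of width $w$ has $\Pr(|\xi|>\delta)\le e^{-\lambda}$, and the mean of $|\xi|\,\mathbf 1_{|\xi|>\delta}$ is $w\sqrt{2/\pi}\,e^{-\lambda}$. At these points, therefore,

$$
|h_a-\chi_a|\le e^{-\lambda},\qquad |h_a'|\le\frac{\pi}{2a}\,e^{-\lambda}. \tag{12}
$$

*For any positive integer or half-integer $q$, the gate $\exp[iqh_a(\mathbf e\cdot\mathbf r)\sigma_z]$ can be implemented with*

$$
\text{cost}\le\frac{\pi q}{a}(1+\delta)+O(\lambda^{3/2}\delta^{-3/2}),\qquad \text{error}=O(\varepsilon n^{-11/14}). \tag{13}
$$

To prove this, put $E(x)=e^{iqh_a(x)}$. Since $E(x+8R)=(-1)^{2q}E(x)$, we can expand $E=\sum_mE_me^{im\kappa x}$, with $m\equiv2q\pmod 2$. Set $y_0=w\sqrt\delta$ and $\omega=\pi q(1+\delta)/(2a)$. By Eq. (11) and $e^{\delta/2}\le1+\delta$, we have $|E(x\pm iy_0)|\le e^{\omega y_0}$. Shifting the Fourier integral by $\pm iy_0$ gives

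$$
|E_m|\le e^{-y_0(|m|\kappa-\omega)} .
$$

Let $d$ be the smallest integer with $d\equiv2q\pmod2$ and $d\kappa\ge\omega+\lambda/y_0$. Using Eq. (9), we find

$$
\sum_{|m|>d}|E_m|\le\Delta:=\frac{e^{-\lambda}}{\kappa y_0}=O(\varepsilon^2n^{-11/7}).
$$

The polynomial $P=(1+\Delta)^{-1}\sum_{|m|\le d}E_m\zeta^m$ obeys $|P|\le1$ and $|P-E|\le2\Delta$. The corresponding pulse sequence differs from the desired gate, in operator norm, by

$$
[2-2\operatorname{Re}(P\bar E)]^{1/2}\le2\sqrt\Delta .
$$

Its cost is $2d\kappa\le2\omega+2\lambda/y_0+4\kappa$. This proves Eq. (13).

The inverse gate has the same cost, since $\zeta^{-\sigma_z}=\sigma_x\zeta^{\sigma_z}\sigma_x$. Uniform rotations can also replace $\sigma_z$ by $\sigma_x$ in the exponent.

### B. Pumping cycle

Write $h=h_{1-2\delta}$. For a positive integer $q$, define

$$
Z_q=\exp[iq\,h(x)\,\sigma_z],\qquad W=\exp\big[\tfrac i2h_\delta(y)\,\sigma_x\big].
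$$

One cycle consists of four steps:

I. Apply $W^\dagger$. This inverts the spins with $y\le-2\delta$ and leaves those with $y\ge2\delta$ unchanged, up to the small error in Eq. (12).

II. Apply $Z_q$. This writes a phase ramp of height $q\pi$ across the width of the central hole.

III. Apply $W$, which undoes Step I.

IV. Rotate the axes $x$ and $y$ used for the bias field by $2\pi/M$ about $z$, in preparation for the next cycle.

Steps I–III implement $C_q=WZ_qW^\dagger$. We claim that, everywhere on $D$,

$$
\big\|C_q-\exp[iq\operatorname{sgn}(y)\,h(x)\,\sigma_z]\big\|\le2q\,e^{-\lambda}, \tag{14}
$$

where either sign may be used at $y=0$.

If $|y|\ge2\delta$, Eq. (12) shows that $W$ is within $e^{-\lambda}/2$ of $1$ for $y>0$, and of $i\sigma_x$ for $y<0$. Equation (14) follows from $\sigma_x\sigma_z\sigma_x=-\sigma_z$.

If $|y|<2\delta$, then $\rho\ge1$ implies $x^2>1-4\delta^2\ge(1-\delta)^2$. By Eq. (12), $Z_q$ is then within $qe^{-\lambda}$ of a scalar $\pm1$. The same is true of $Z_q^{-1}$ and $C_q$, with the same scalar, whatever the value of $W$. This completes the proof of Eq. (14).

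Thus the partial spin flips in the strip $|y|<2\delta$ leave no trace in the cloud. The phase in Eq. (14) rises by $q\pi$ along the upper half of each circle and by another $q\pi$ along the lower half. A single cycle adds $2Fq$ quanta, while the cost of Steps I and III is independent of $q$.

### C. Phase profile, fidelity, and total impulse

The phase written by one cycle is not uniform in $\varphi$. We now show that $M$ rotated cycles remove this distortion at all radii simultaneously.

Fix $1\le\rho\le R$ and put $v(\varphi)=h(\rho\cos\varphi)$. Define

$$
r(\varphi)=v(\varphi)-v(0)-[v(\pi)-v(0)]\,\varphi/\pi\qquad(0\le\varphi\le\pi),
$$

and extend $r$ to an odd, $2\pi$-periodic function. It is continuous and piecewise smooth. By Eq. (12), $|v(0)|$ and $|v(\pi)-\pi|$ are at most $e^{-\lambda}$. Equation (14) therefore gives

$$
\big\|C_q-\exp\{iq[\varphi+r(\varphi)]\sigma_z\}\big\|\le3q\,e^{-\lambda}. \tag{15}
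$$

Integration by parts shows that $r=\sum_{k\ge1}r_k\sin k\varphi$, with

$$
r_k=\frac{2}{\pi k}\operatorname{Re}\int_0^\pi v'(\varphi)\,e^{ik\varphi}\,d\varphi .
$$

Deform the integration path to the other three sides of a rectangle of height $\eta$, where $\sinh\eta=\delta/R$. Then $\eta\ge\delta/(2R)$ and $\cosh\eta\le2$.

On the top side, $|\operatorname{Im}(\rho\cos\varphi)|\le\delta$, so Eq. (11) gives $|v'|\le2\pi Re^{\lambda}$. On the vertical sides, $\varphi=is$ or $\varphi=\pi+is$, and the argument $\pm\rho\cosh s$ of $h'$ is real with modulus in $[1,2R]$. There Eq. (12) gives $|v'|\le\pi Re^{-\lambda}\sinh s$. Since $\int_0^\infty e^{-ks}\sinh s\,ds=1/(k^2-1)$, we obtain

$$
|r_k|\le\frac{4R}{k}\Big[\pi e^{\lambda-k\eta}+\frac{e^{-\lambda}}{k^2-1}\Big]\qquad(k\ge2). \tag{16}
$$

Let $M_0=\lceil4R\lambda/\delta\rceil$, and take $M=M_0$ or $M=M_0+1$. Then $M\eta\ge2\lambda$, and Eq. (16) implies $\sum_{j\ge1}|r_{jM}|=O(e^{-\lambda})$.

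The $M$ rotated cycles have a total phase of $q$ times

$$
\sum_{l=0}^{M-1}\Big[\varphi-\frac{2\pi l}{M}+r\Big(\varphi-\frac{2\pi l}{M}\Big)\Big]
=M\varphi-\pi(M-1)+M\sum_{j\ge1}r_{jM}\sin(jM\varphi).
$$

By Eq. (15), their product equals

$$
\pm\,e^{iMq\varphi\sigma_z}+O(Mq\,e^{-\lambda}) \tag{17}
$$

uniformly on $D$. The constant sign can be removed by a uniform $2\pi$ rotation.

It remains to reach the prescribed $n$. We have $M_0\le5R\lambda/\delta$, so Eq. (9) gives $n\ge M_0^2$ once $25R^2\delta_0^{3/2}\le1$. Let $q_2$ be the remainder of $n$ modulo $M_0$, and let $q_1=\lfloor n/M_0\rfloor-q_2\ge1$. Then

$$
n=M_0q_1+(M_0+1)q_2 .
$$

The complete pump consists of $M_0$ cycles with $q=q_1$, followed by $M_0+1$ cycles with $q=q_2$. The second group is omitted if $q_2=0$.

*Impulse.* The values of $q$ in all the gates $Z_q$ add up to $n$. Each gate $W$ or $W^\dagger$ costs $O(\lambda^{3/2}\delta^{-3/2})$. Equations (9) and (13) therefore give

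$$
\gamma\rho_1\Theta\le\pi n\,\frac{1+\delta}{1-2\delta}+O(M_0\lambda^{3/2}\delta^{-3/2})=\pi n\,[1+O(\delta)] .
$$

*Error.* Errors of unitary factors add at most linearly. There are $O(M_0)=O(n^{2/5})$ gates, so Eqs. (13) and (17) give a total error of

$$
O(\varepsilon n^{2/5-11/14})+O(\varepsilon^2/n)=O(\varepsilon n^{-1/3}).
$$

Since $n\ge\delta_0^{-7/2}$, this is below $\varepsilon/2$ for small $\delta_0$.

Finally, the pump contains $O(n)$ elementary pulses. By Eq. (10), a finite bias of order $(1+\kappa r_m)\,n\,b_qr_m/\varepsilon$ keeps their combined error below $\varepsilon/2$, without changing the impulse. This proves Eq. (4) and the upper bound in Eq. (5).

The gradient has the same strength in every elementary pulse. As the uniform rotations are made faster, the duration tends to $\Theta/b_q$. The pump is therefore also asymptotically time-optimal for a given maximal gradient.

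### D. Effect of atomic motion and interactions

We return to physical units and to the full GP equation (1), with $F=1$ and $V\ge m\omega_\rho^2\rho^2/2$. We assume $c_\pm:=c_0\pm|c_2|>0$, as holds for $^{87}$Rb. The initial state is $f\,|{+1}\rangle$, where $f(\rho,z)$ is the polarized ground state:

$$
\Big[-\frac{\hbar^2\nabla^2}{2m}+V+(c_0+c_2)f^2\Big]f=\mu f .
$$

Let $\Psi$ be the corresponding finite-energy solution, and let $\mathcal E(t)$ be its energy without the Zeeman term.

Any protocol can be run in a shorter time $T$ by scaling all fields in proportion to $1/T$. This changes neither the final $u$ nor $K:=\gamma\Theta$. Define

$$
\mathcal E_*=\Big[\sqrt{\mathcal E(0)}+\frac{2\hbar K}{\sqrt m}\Big]^2,\qquad
\Gamma=\frac\hbar m\big(2K\|\nabla f\|+3K^2\big)+\frac{2c_+}{\hbar}\|f\|_\infty\sqrt{\frac{2\mathcal E_*}{c_-}} .
$$

Both are independent of $T$ and of the uniform fields. Let $p_{\rm out}$ be the initial fraction of atoms outside $D$. *For a protocol of the form (3) that satisfies Eq. (4),*

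$$
\big\|\Psi(T)-e^{-i\mu T/\hbar}e^{2in\varphi}f\,|{+1}\rangle\big\|\le2\varepsilon+2\sqrt{p_{\rm out}}+\Gamma T, \tag{18}
$$

$$
\Big|\frac{\langle L_z\rangle}{\hbar}-2n\Big|\le\int f^2\,(K\rho+2n)\,(2\varepsilon+\mathbf 1_{\mathbf r\notin D})\,d\mathbf r+2K\Gamma T\sqrt{\frac{2\mathcal E_*}{m\omega_\rho^2}} . \tag{19}
$$

We first bound the energy. Write $H_Z=\hbar\gamma\mathbf B\cdot\mathbf F$, and let $p_j$ be the components of the momentum operator. The potential and interaction energies are invariant under local spin rotations, so

$$
\dot{\mathcal E}=-\frac1m\operatorname{Re}\sum_j\big\langle(\partial_jH_Z)\Psi\,\big|\,p_j\Psi\big\rangle .
$$

Since $F_x^2+F_y^2+4F_z^2\le5$, we have $|\dot{\mathcal E}|\le\sqrt5\,\hbar\gamma|b_q|\sqrt{2\mathcal E/m}$. Integration gives $\mathcal E\le\mathcal E_*$. Consequently, at all times,

$$
\|\Psi\|_4^4\le\frac{2\mathcal E_*}{c_-},\qquad \|\rho\Psi\|^2\le\frac{2\mathcal E_*}{m\omega_\rho^2}. \tag{20}
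$$

Next we compare $\Psi$ with $\Psi_a=e^{-i\mu t/\hbar}f\,U(\mathbf r,t)|{+1}\rangle$. This state is locally fully polarized, so $\mathcal N[\Psi_a]\Psi_a=(c_0+c_2)f^2\Psi_a$. It solves Eq. (1) up to a residual whose norm is

$$
\frac{\hbar^2}{2m}\big\|(2\nabla f\cdot\nabla U+f\nabla^2U)|{+1}\rangle\big\| .
$$

Duhamel's formula bounds every directional derivative of $U$ by $2K$. It bounds $\partial_x^2U$, $\partial_y^2U$, and $\partial_z^2U$ by $K^2$, $K^2$, and $4K^2$. The residual is thus at most $(\hbar^2/m)(2K\|\nabla f\|+3K^2)$.

The difference $\Psi-\Psi_a$ evolves under the Hermitian operator in brackets in Eq. (1), with two source terms. One is the residual. The other is $(\mathcal N[\Psi]-\mathcal N[\Psi_a])\Psi_a$, whose norm is at most $c_+\|f\|_\infty(\|\Psi\|_4^2+\|f\|_4^2)$. With Eq. (20), we conclude that

$$
\|\Psi(t)-\Psi_a(t)\|\le\Gamma t . \tag{21}
$$

At time $T$, the spinor $U|{+1}\rangle$ differs from $e^{2in\varphi}|{+1}\rangle$ by at most $2\varepsilon$ on $D$ and by at most $2$ elsewhere. This proves Eq. (18).

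For the angular momentum, axial symmetry implies that both $\Psi$ and $\Psi_a$ obey $d\langle L_z\rangle/dt=-\langle\partial_\varphi H_Z\rangle$. Pointwise, $\|\partial_\varphi H_Z\|\le\hbar\gamma|b_q|\rho$. The two final angular momenta therefore differ by at most

$$
\hbar K\,\Gamma T\,\sup_t\big(\|\rho\Psi\|+\|\rho f\|\big),
$$

which gives the last term of Eq. (19).

To evaluate $\langle L_z\rangle$ in $\Psi_a$, put $\psi=U|{+1}\rangle$ and $\Lambda=-i\partial_\varphi-2n$. On each circle, $|\Lambda\psi|\le K\rho+2n$. Since $\Lambda$ annihilates $e^{2in\varphi}$, the averages over the circle satisfy

$$
\langle\psi|\Lambda\psi\rangle=\big\langle\psi-e^{2in\varphi}|{+1}\rangle\,\big|\,\Lambda\psi\big\rangle .
$$

This is at most $2\varepsilon(K\rho+2n)$ in modulus for circles in $D$, and at most $K\rho+2n$ for the others. Integrating with the weight $f^2$ completes the proof of Eq. (19).

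For our pump, $K=[1+O(\delta)]\,\pi n/\rho_1$. Given a tolerance, we first choose $\rho_1$ small, then $\rho_2$ and $z_0$ large, and then $\varepsilon$ small. For every sufficiently large $n$, a short enough $T$ then brings both the state error and the relative error of $\langle L_z\rangle=2n\hbar$ below that tolerance. An optical plug is not required, but it permits a larger $\rho_1$ and hence a smaller impulse.

## IV. Conclusions

We have shown that the least gradient impulse needed to imprint $2Fn$ quanta on an annular condensate is $[1+o(1)]\,\pi n/(\gamma\rho_1)$. At leading order, a wide and thick cloud costs no more than its innermost ring. The optimum is attained with one set of quadrupole coils and uniform fields, and no other sequence of linear fields improves on the constant $\pi$. Compared with the CD pump of Ref. [10], the error is controlled over the whole cloud and can be made to decrease as the winding number grows. Compared with the cyclic pumps covered by Eq. (8), the impulse is smaller by a factor that grows at least as $\ln n$.

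The upper bound is asymptotic, its constants are not optimized, and we claim no advantage for the wide cloud of Ref. [10] at $n=20$. Our sufficient condition for negligible motion, $\Gamma T\ll1$, calls for gradients that grow as $n^3$ for a fixed cloud, and it is not met at the gradient used in that work. High accuracy also requires a strong bias field, for which the quadratic Zeeman shift omitted from Eq. (1) may need compensation. The speed limit concerns imprinting by linear fields. It does not restrict hexapole fields, optical methods, or protocols that exploit atomic motion. The stability of the vortex after the pump is a separate problem.

Two questions remain open: the true size of the correction in Eq. (5), and whether the coefficient $0.725$ for the mean angular momentum can be lowered to $2/\pi$ in the limit of large impulse.
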